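\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[sc]{mathpazo}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ps}{{\rm Ps}}
\newcommand{\St}{{\rm St}}

\begin{document}

\title[Vanishing of the toric correlation constant]{The vanishing of the toric correlation constant for ${\rm PGL}_2(\F_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=p^f$ be odd, and let $H$ and $K$ be the standard split and non-split tori of ${\rm PGL}_2(\F_q)$. Let $\pi$ be an irreducible representation whose $H$-fixed and $K$-fixed subspaces are lines. Anandavardhanan and Jana showed that these lines are orthogonal when a certain sign $\varepsilon_\pi$ is $-1$. They proved the converse for $f=1$ and expected it for all odd $f$. We determine, for every $q$ and every $\pi$, whether the two lines are orthogonal. The converse holds for odd $f$, and it holds for cuspidal $\pi$ whatever $f$ is. The remaining zeros are detected by an elementary condition on the powers of $p$ modulo an integer attached to $\pi$. The proof rests on an exact formula for the correlation constant in terms of a single Jacobi sum. We also show that the sign and Shintani base change account for all but $\exp(O(\sqrt{\log q}))$ of the zeros, and that this bound is optimal up to the implied constant.
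\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Since the work of Waldspurger \cite{wal85}, linear forms invariant under a torus have been a basic tool in the study of central $L$-values for ${\rm GL}(2)$. To use such a form one needs a vector on which it does not vanish. For supercuspidal representations of depth zero, Vatsal \cite{vat} reduced the natural choice of vector to a question over the residue field: are the vectors fixed by a split torus and by a non-split torus orthogonal?

In this paper we answer that question for all finite fields of odd characteristic. Let $q=p^f$ with $p$ an odd prime, fix a non-square $\alpha\in\F_q^\times$, and let $G={\rm PGL}_2(\F_q)$. Let $H$ and $K$ be the images in $G$ of the groups of invertible matrices of the forms
\[\begin{pmatrix} a&0\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix} x&\alpha y\\ y&x\end{pmatrix}.\]
Write $\eta$ for the quadratic character of $\F_q^\times$, and also for the character $\eta\circ\det$ of $G$. The non-trivial irreducible representations of $G$ with fixed vectors for both tori are the following.
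\begin{enumerate}
\item The principal series $\Ps(\chi,\chi^{-1})$, where $\chi$ is a character of $\F_q^\times$ with $\chi^2\neq1$.
\item The twisted Steinberg representation $\St\otimes\eta$, for which we set $\chi=\eta$.
\item The cuspidal representations $\pi(\psi)$, where $\psi$ is a character of $\F_{q^2}^\times/\F_q^\times$ with $\psi^2\neq1$.
\end{enumerate}
Throughout, $\pi$ is one of these. Both fixed spaces are then lines, spanned by vectors $v_H$ and $v_K$ of unit length for an invariant inner product. The correlation constant of Gross \cite{gro91} and the sign of $\pi$ are
\[c(\pi)=|\langle v_H,v_K\rangle|^2,\qquad
\varepsilon_\pi=\begin{cases}\chi(-1)&\text{if $\pi$ is not cuspidal,}\\ -\psi(\sqrt\alpha)&\text{if $\pi=\pi(\psi)$.}\end{cases}\]

Anandavardhanan and Jana \cite[Theorem 1.1]{aj} proved that $c(\pi)=0$ if $\varepsilon_\pi=-1$, and computed $c(\pi)$ modulo $p$. Their congruence shows that the sign characterizes vanishing when $q=p$ (for cuspidal $\pi$, see also \cite{vat}). In the remark after \cite[Corollary 1.2]{aj} they state the expectation that this persists for all odd $f$. For even $f$ they found further zeros by base change \cite[Theorem 1.3]{aj}. They also gave an example of a zero with neither explanation, and an example in which $c(\pi)$ is non-zero but vanishes modulo every prime above $p$ \cite[\S\S6.3, 6.4]{aj}. Anandavardhanan \cite{ana25} has since extended the congruence to conjugates of $K$, and has shown for $f\geq2$ that a suitable conjugate gives non-vanishing for all $\pi$ at once. For the standard pair $(H,K)$, we know of no result going beyond \cite{aj}.

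To state our answer we need a notion due to Concei\c c\~ao, Hall and Ulmer \cite{chu}. Let $m>2$ be prime to $p$. One says that $p$ is \emph{balanced modulo $m$} if every coset of $\langle p\rangle$ in $(\Z/m\Z)^\times$ has as many representatives in $(0,m/2)$ as in $(m/2,m)$. For non-cuspidal $\pi$ with $\varepsilon_\pi=1$, let $d$ be the order of $\chi$ and put
\[m(\pi)=\begin{cases} d&\text{if $d$ is odd,}\\ 2d&\text{if $d$ is even.}\end{cases}\]
This is the least order of a square root of $\chi$. It divides $q-1$, it exceeds $2$, and it is either odd or divisible by $4$.

\begin{theorem}\label{thm1}
Let $q$ be any power of an odd prime $p$.
\begin{enumerate}
\item If $\pi$ is cuspidal, then $c(\pi)=0$ if and only if $\varepsilon_\pi=-1$.
\item If $\pi$ is not cuspidal, then $c(\pi)=0$ if and only if either $\varepsilon_\pi=-1$, or $\varepsilon_\pi=1$ and $p$ is balanced modulo $m(\pi)$.
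\end{enumerate}
\end{theorem}

In particular the expectation of Anandavardhanan and Jana is correct.

\begin{corollary}\label{cor1}
The equivalence
\[c(\pi)=0\iff\varepsilon_\pi=-1\]
holds for all $\pi$ if and only if $f$ is odd.
\end{corollary}

We deduce these results from an exact formula. For a finite field $F$ of odd order with quadratic character $\eta_F$, and a character $\nu$ of $F^\times$, put
\[J(\nu)=\sum_{y\in F^\times}\nu(y)\eta_F(1-y),\]
with the convention that characters vanish at $0$.

\begin{theorem}\label{thm2}
If $\varepsilon_\pi=-1$, then $c(\pi)=0$. Suppose that $\varepsilon_\pi=1$.
\begin{enumerate}
\item If $\pi$ is not cuspidal and $\mu$ is a character of $\F_q^\times$ with $\mu^2=\chi$, then
\[c(\pi)=\frac{2q-2\,{\rm Re}\,\big(J(\mu)^2\big)}{q^2-1}=\frac{4\,({\rm Im}\,J(\mu))^2}{q^2-1}.\]
\item If $\pi=\pi(\psi)$ and $\mu$ is a character of $\F_{q^2}^\times$ with $\mu^2=\psi$, then $\mu|_{\F_q^\times}=\eta$ and
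\[c(\pi)=\frac{2q+2\eta(-1)\,{\rm Re}\,J(\mu)}{q^2-1}.\]
\end{enumerate}
\end{theorem}

Our last result measures how much of the vanishing is left unexplained by \cite{aj}. Call a principal series representation $\pi$ \emph{sporadic} if $c(\pi)=0$ and $\varepsilon_\pi=1$, and $\pi$ is not the base change of any representation $\tau$ over a subfield with $\varepsilon_\tau=-1$. Let $S(q)$ be the number of isomorphism classes of sporadic representations of $G$.

\begin{theorem}\label{thm3}
Put $M=\min\{3^{10f},\exp(21\sqrt{\log q})\}$.
\begin{enumerate}
\item If $\pi$ is sporadic, then $m(\pi)\leq M$. Hence $S(q)\leq M^2$.
\item There are a constant $\delta>0$ and a sequence of prime powers $q=p^f$, with $f\to\infty$, along which $S(q)\geq\max\{\exp(\delta f),\exp(\delta\sqrt{\log q})\}$.
\item For even $f$, the number of $\pi$ with $\varepsilon_\pi=1$ and $c(\pi)=0$ is $\frac12\sqrt q+O(q^{1/4})$, with an absolute implied constant.
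\end{enumerate}
\end{theorem}

\begin{remark}
We do not give a closed list of the sporadic values of $m(\pi)$ for general $f$. For each $f$, Theorems \ref{thm1} and \ref{thm3} reduce the making of such a list to a finite computation which does not depend on $p$. For $f=2$ see \S\ref{ex-f2}.
\end{remark}

The main ideas, and their sources, are as follows. We start from the character sum for $c(\pi)$ in \cite[Lemma 2.1]{aj}. The invariant ${\rm tr}^2/\det$ is multiplicative, up to a constant, on products $hk$. This lets us evaluate the sum for all three types of $\pi$ at once (Section \ref{pgl2}). Related character sums attached to spherical vectors are studied by Kable \cite{kab}, and the principal series formula could also be derived from \cite[Proposition 7.1]{aj} by classical manipulations.

Theorem \ref{thm2} turns the non-cuspidal case into the question of when $J(\mu)$ is real. That question was studied over $\F_{p^2}$ by Akiyama \cite{aki} and by Shiratani and Yamada \cite{sy}, and the general criterion is \cite[Proposition 4.1]{chu}. The cuspidal case needs more, because there $J(\mu)=\pm q$ gives the value $0$ for one sign and the largest possible value for the other. We exclude the value $0$ by a parity argument at $p$ when $f$ is odd, and by a congruence at $2$ when $f$ is even (Sections \ref{jacobi} and \ref{section-proof}).

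Theorem \ref{thm3} is proved in Section \ref{bc}, using a criterion of Pomerance and Ulmer \cite{pu}. They showed that sporadic moduli are bounded in terms of the order of the subgroup, without giving a bound \cite[Theorem 3.1]{pu}. Aoki \cite{aok} has results of a similar kind on pure Gauss and Jacobi sums, and for density results with $p$ fixed see \cite[\S4]{pu} and \cite[\S5]{chu}. Our quantitative bounds come from a structural statement, Proposition \ref{prop-structure}. Finally, in Section \ref{l-values} we observe that the analogy between $c(\pi)$ and $L$-values proposed in \cite[\S9]{aj} is an identity for non-cuspidal $\pi$ of sign $1$.

\section{Elementary lemmas}\label{elementary}

The first lemma is \cite[Lemma 2.1]{aj}. We write $\chi_\pi$ for the character of $\pi$.

\begin{lemma}\label{lemma-trace}
We have $(q^2-1)c(\pi)=\sum_{h\in H}\sum_{k\in K}\chi_\pi(hk)$.
\end{lemma}

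\begin{proof}
Averaging over $H$ and over $K$ gives the orthogonal projections onto $\mathbb Cv_H$ and $\mathbb Cv_K$. Their product has trace $|\langle v_H,v_K\rangle|^2$, and $|H||K|=q^2-1$.
\end{proof}

Next we set up a common notation for the two kinds of torus. Let $L=\F_q\times\F_q$ and $\kappa=1$, or let $L=\F_{q^2}$ and $\kappa=-1$. Write $z\mapsto\bar z$, $\Tr$ and $\Nm$ for the conjugation, trace and norm of $L$ over $\F_q$, and put $\eta_L=\eta\circ\Nm$. The group
\[T=\{x\in L:\Nm\,x=1\}\]
is cyclic of order $q-\kappa$, and $z\mapsto z/\bar z$ identifies $L^\times/\F_q^\times$ with $T$. Let $\eta_T$ be the quadratic character of $T$. Since $\Nm$ is surjective, we have
\begin{equation}\label{eq-etaT}
\eta_T(z/\bar z)=\eta_L(z),\qquad \eta_T(-1)=(-1)^{(q-\kappa)/2}=\kappa\eta(-1).
\end{equation}
For $x\in T$ put $\Delta(x)=\Tr\,x+2$. Then $\Delta(z/\bar z)=(\Tr\,z)^2/\Nm\,z$, and $\Delta(x)=0$ only for $x=-1$.

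\begin{lemma}\label{lemma-torus}
For $v\in\F_q$, the number of $x\in T$ with $\Delta(x)=v$ is $1+\kappa\eta(v(v-4))$. Moreover, $\eta(\Delta(x))=\eta_T(x)$ for $x\neq-1$.
\end{lemma}

\begin{proof}
The elements to be counted are those with characteristic polynomial $X^2-(v-2)X+1$, and its discriminant is $v(v-4)$. The second assertion follows from (\ref{eq-etaT}) and the formula for $\Delta(z/\bar z)$.
\end{proof}

We also recall some standard facts \cite[Chapters 1 and 2]{bew}. Let $F$ be a finite field of odd order, and let $g(\nu)$ be the Gauss sum of $\nu$ for a fixed non-trivial additive character of $F$. If $\nu^2\neq1$, then
\begin{equation}\label{eq-gauss}
J(\nu)=\frac{g(\nu)g(\eta_F)}{g(\nu\eta_F)},\qquad |J(\nu)|^2=|F|.
\end{equation}
The substitution $y\mapsto y^{-1}$ gives
\begin{equation}\label{eq-inv}
J(\nu^{-1}\eta_F)=\eta_F(-1)J(\nu).
\end{equation}

\section{The correlation constant for ${\rm PGL}_2(\F_q)$}\label{pgl2}

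In this section we prove Theorem \ref{thm2}. If $\pi$ is not cuspidal, take $\kappa=1$ and define $\theta(a,a^{-1})=\chi(a)$. If $\pi=\pi(\psi)$, take $\kappa=-1$ and define $\theta(z/\bar z)=\psi(z)$. In both cases $\theta$ is a non-trivial character of $T$, and
\[\varepsilon_\pi=\kappa\theta(-1).\]

\begin{proposition}\label{prop-sum}
Put $B(x)=\sum_{a\in\F_q^\times}\eta(\Tr\,x-a-a^{-1})$ for $x\in T$. Then
\[(q^2-1)c(\pi)=q(1+\varepsilon_\pi)-\kappa\Sigma,\qquad\text{where }\ \Sigma=\sum_{x\in T}(\theta\eta_T)(x)B(x).\]
\end{proposition}

\begin{proof}
Let $\Pi=\pi$, except that for $\pi=\St\otimes\eta$ we let $\Pi=\Ps(\eta,\eta)=\pi\oplus\eta$. The character $\eta$ of $G$ is non-trivial on $H$ and on $K$. Hence we may replace $\chi_\pi$ by $\chi_\Pi$ in Lemma \ref{lemma-trace}.

For $g\in G$ put $\Delta(g)=({\rm tr}\,g)^2/\det g$. The character table of $G$ can be written as
\begin{equation}\label{eq-char}
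\chi_\Pi(g)=q\,\mathbf 1_{g=1}+\kappa\sum_{\substack{x\in T\\ \Delta(x)=\Delta(g)}}\theta(x)+\theta(-1)\eta(-\det g)\,\mathbf 1_{\Delta(g)=0}.
\end{equation}
Indeed, the right side is $q+\kappa$ at the identity and $\kappa$ at a non-trivial unipotent element. At a regular semisimple element with eigenvalue ratio $x$, it is $\kappa(\theta(x)+\theta(x^{-1}))$ if the element lies in a torus of the same type as $T$, and $0$ otherwise. The last term in (\ref{eq-char}) makes this true for involutions as well, since an involution $g$ is split exactly when $-\det g$ is a square.

We sum each of the three terms over $g=hk$. As $H\cap K=1$, the first term contributes $q$.

For the matrices defining $H$ and $K$ we have ${\rm tr}(hk)=\frac12{\rm tr}(h){\rm tr}(k)$, so that
\begin{equation}\label{eq-mult}
4\Delta(hk)=\Delta(h)\Delta(k).
\end{equation}
Thus $\Delta(hk)=0$ exactly when $h=h_0$ or $k=k_0$, where
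\[h_0=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad k_0=\begin{pmatrix}0&\alpha\\1&0\end{pmatrix}.\]
There are $2q-1$ such pairs. The sum of $\eta(-\det hk)$ over the pairs with $h=h_0$ is zero, and so is the sum over the pairs with $k=k_0$. By inclusion and exclusion, the third term contributes
\[-\theta(-1)\eta(-\det h_0k_0)=-\theta(-1)\eta(-\alpha)=\theta(-1)\eta(-1).\]

The second term contributes $\kappa\sum_x\theta(x)n(x)$, where $n(x)$ is the number of pairs $(h,k)$ with $\Delta(hk)=\Delta(x)$. Suppose that $x\neq-1$, and fix $h={\rm diag}(a,1)$, so that $\Delta(h)=a+a^{-1}+2$. We claim that the number of $k$ with $\Delta(hk)=\Delta(x)$ is
\[1-\eta\big(\Delta(x)(\Delta(x)-\Delta(h))\big).\]
If $h=h_0$, both numbers are $0$. Otherwise the condition reads $\Delta(k)=4\Delta(x)/\Delta(h)$, by (\ref{eq-mult}), and we apply Lemma \ref{lemma-torus} to $K\simeq\F_{q^2}^\times/\F_q^\times$. Summing over $a$ and using the second part of that lemma, we get
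\[n(x)=q-1-\eta_T(x)B(x)\qquad(x\neq-1).\]
At $x=-1$ we have $n(-1)=2q-1$ and $B(-1)=\sum_{a\neq0,-1}\eta(-a)=-1$. Therefore, for all $x\in T$,
\[n(x)=q-1-\eta_T(x)B(x)+(q-\kappa\eta(-1))\,\mathbf 1_{x=-1}.\]
Since $\theta\neq1$, the second term contributes $-\kappa\Sigma+q\varepsilon_\pi-\theta(-1)\eta(-1)$. Adding the three contributions gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $\Tr\,x-a-a^{-1}=-a^{-1}\Nm(1-ax)$. Hence
\[\Sigma=\eta(-1)\sum_{(a,x)\in\F_q^\times\times T}\Lambda(a,x)\,\eta_L(1-ax),\qquad\Lambda(a,x)=\eta(a)(\theta\eta_T)(x).\]
By (\ref{eq-etaT}), $\Lambda(-1,-1)=\varepsilon_\pi$. If $\varepsilon_\pi=-1$, the substitution $(a,x)\mapsto(-a,-x)$ shows that $\Sigma=0$, and so $c(\pi)=0$.

Now let $\varepsilon_\pi=1$. The multiplication map $\F_q^\times\times T\to L^\times$ has kernel $\{(1,1),(-1,-1)\}$. Its image lies in $\ker\eta_L$ and has order $|L^\times|/2$, so it equals $\ker\eta_L$. The character $\Lambda$ descends to this subgroup, and has two extensions $\Theta$ and $\Theta\eta_L$ to $L^\times$. Put
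\[J_L(\Theta)=\sum_{y\in L^\times}\Theta(y)\eta_L(1-y).\]
Then $\Sigma=\eta(-1)(J_L(\Theta)+J_L(\Theta\eta_L))$. As $\eta_L(-1)=1$, the substitution $y\mapsto y^{-1}$ shows that $J_L(\Theta\eta_L)=\overline{J_L(\Theta)}$. Proposition \ref{prop-sum} now gives
\begin{equation}\label{eq-uniform}
(q^2-1)c(\pi)=2q-2\kappa\eta(-1)\,{\rm Re}\,J_L(\Theta),
\end{equation}
for either extension $\Theta$.

If $\kappa=1$, we may take $\Theta(y_1,y_2)=\mu(y_1)(\mu^{-1}\eta)(y_2)$, since this restricts to $\eta$ on $\F_q^\times$ and to $\theta\eta_T$ on $T$. By (\ref{eq-inv}),
\[J_L(\Theta)=J(\mu)J(\mu^{-1}\eta)=\eta(-1)J(\mu)^2.\]
This gives the first formula in (1). The second follows because $|J(\mu)|^2=q$.

If $\kappa=-1$, then $\eta_L$ is the quadratic character of $\F_{q^2}^\times$, and
\[\Theta(z)^2=\Theta(z\bar z)\Theta(z/\bar z)=\eta_L(z)\cdot\psi(z)\eta_L(z)=\psi(z).\]
So $\Theta$ and $\Theta\eta_L$ are the two square roots of $\psi$. Both restrict to $\eta$ on $\F_q^\times$, and (\ref{eq-uniform}) is the formula in (2).
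\end{proof}

\section{Jacobi sums at $p$ and at $2$}\label{jacobi}

For a prime $\mathfrak p$ of $\overline{\mathbb Q}$ above $p$, let $v_{\mathfrak p}$ be the valuation with $v_{\mathfrak p}(p)=1$. We write $\{x\}$ for the fractional part of $x$. Congruences are taken in the ring of all algebraic integers.

The next two statements, with essentially these proofs, are contained in \cite[Proposition 4.1]{chu}. We include the arguments because we also need the valuations.

\begin{lemma}\label{lemma-stick}
Let $|F|=p^n$, and let $\nu$ be a character of $F^\times$ of order $m>2$. For each $\mathfrak p$ there is a $t\in(\Z/m\Z)^\times$ such that
\[v_{\mathfrak p}(J(\nu))=\#\big\{\,0\leq i<n:\ \{tp^i/m\}>1/2\,\big\}.\]
As $\mathfrak p$ varies, every $t\in(\Z/m\Z)^\times$ occurs.
\end{lemma}

\begin{proof}
Let $\omega$ be a Teichm\"uller character of $F^\times$ at $\mathfrak p$, and write $\nu=\omega^{-(p^n-1)t/m}$. Stickelberger's theorem \cite[Chapter 11]{bew} states that
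\[v_{\mathfrak p}\big(g(\omega^{-(p^n-1)x})\big)=\sum_{i=0}^{n-1}\{p^ix\}\]
whenever $(p^n-1)x\in\Z$ and $x\notin\Z$. Put $x_i=tp^i/m$, which is not in $\frac12\Z$. By (\ref{eq-gauss}),
\[v_{\mathfrak p}(J(\nu))=\sum_{i=0}^{n-1}\big(\{x_i\}+\tfrac12-\{x_i+\tfrac12\}\big).\]
A summand is $1$ if $\{x_i\}>1/2$, and is $0$ otherwise. For the last assertion, note that the Galois conjugates of $J(\nu)$ are the sums $J(\nu^s)$ with $s\in(\Z/m\Z)^\times$.
\end{proof}

\begin{proposition}[Concei\c c\~ao--Hall--Ulmer]\label{prop-chu}
In the notation of Lemma \ref{lemma-stick}, $J(\nu)$ is real if and only if $p$ is balanced modulo $m$.
\end{proposition}

\begin{proof}
As $i$ runs from $0$ to $n-1$, the residues $tp^i$ cover the coset $t\langle p\rangle$ uniformly. So $p$ is balanced exactly when $v_{\mathfrak p}(J(\nu))=n/2$ for all $\mathfrak p$. This holds if $J(\nu)$ is real, since then $J(\nu)^2=p^n$.

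Conversely, suppose that $p$ is balanced. Then $n$ is even, and $\zeta=J(\nu)^2/p^n$ is an algebraic integer whose conjugates all have absolute value $1$. We have
\[J(\nu)\equiv\sum_{y\neq0,1}\nu(y)=-1\pmod 2,\]
so $J(\nu)^2\equiv1\equiv p^n\pmod4$. Thus $(\zeta-1)/4$ is an algebraic integer whose conjugates have absolute value at most $1/2$. It follows that $\zeta=1$.
\end{proof}

For cuspidal representations we need a congruence which distinguishes $q$ from $-q$.

\begin{lemma}\label{lemma-two}
Let $q\equiv1\pmod4$, and let $\mu$ be a character of $\F_{q^2}^\times$ with $\mu^{2(q+1)}=1$ and $\mu^4\neq1$. Then
\[J(\mu)\equiv q\pmod{2(1-\sqrt{-1})}.\]
In particular, $J(\mu)\neq-q$.
\end{lemma}

\begin{proof}
Take $L=\F_{q^2}$. Since $(q+1)/2$ is odd, we can write $\mu=\mu_0\mu_1$, where $\mu_1^4=1$ and $\mu_0\neq1$ has odd order dividing $q+1$. The characters $\mu_0$, $\eta_L$ and $\mu_0\eta_L$ are non-trivial, and they are trivial on $\F_q^\times=(L^\times)^{q+1}$. Let $\nu$ be one of them, and form Gauss sums with an additive character that factors through $\Tr$. Summing over each coset of $\F_q^\times$ gives
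\[g(\nu)=\sum_{z\in L^\times/\F_q^\times}\nu(z)\big(q\,\mathbf 1_{\Tr\,z=0}-1\big)=q\,\nu(\sqrt\alpha).\]
By (\ref{eq-gauss}), $J(\mu_0)=q$.

Both $\mu$ and $\mu_0$ are non-trivial, so $\sum_{y\neq0,1}(\mu(y)-\mu_0(y))=0$. Hence
\[J(\mu)-J(\mu_0)=\sum_{y\neq0,1}\mu_0(y)\,\big(\mu_1(y)-1\big)\,\big(\eta_L(1-y)-1\big).\]
In each summand the second factor is divisible by $1-\sqrt{-1}$, and the third by $2$. This proves the congruence. If $J(\mu)=-q$, then $1-\sqrt{-1}$ would divide the odd integer $q$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{section-proof}

By Theorem \ref{thm2}, we may assume that $\varepsilon_\pi=1$.

\subsection{The non-cuspidal case}
Choose a square root $\mu$ of $\chi$ of order $m(\pi)$. By Theorem \ref{thm2}(1), $c(\pi)=0$ if and only if $J(\mu)$ is real. By Proposition \ref{prop-chu}, this happens if and only if $p$ is balanced modulo $m(\pi)$.

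\subsection{The cuspidal case}\label{case-cusp}
Let $\mu^2=\psi$, and let $m$ be the order of $\mu$. Since $\psi^2\neq1$, we have $\mu^4\neq1$. Since $\mu$ restricts to $\eta$ on $\F_q^\times$, the character $\mu^{q+1}=\mu\circ\Nm$ has order $2$. As $|J(\mu)|=q$, Theorem \ref{thm2}(2) shows that
\[c(\pi)=0\iff J(\mu)=-\eta(-1)q.\]

If $f$ is even, then $q\equiv1\pmod4$ and $\eta(-1)=1$. Lemma \ref{lemma-two} gives $c(\pi)\neq0$.

Suppose that $f$ is odd. Because $\mu^{q+1}$ has order $2$, the integer $m$ is even and $q\equiv m/2-1\pmod m$. For $t\in(\Z/m\Z)^\times$ it follows that
\[\frac{tp^{i+f}}{m}\equiv\frac12-\frac{tp^i}{m}\pmod 1.\]
The map $x\mapsto\frac12-x$ on $\mathbb R/\Z$ preserves the interval $(\frac12,1)$. So in Lemma \ref{lemma-stick}, applied with $n=2f$, the index $i<f$ is counted if and only if $i+f$ is. Thus $v_{\mathfrak p}(J(\mu))$ is even. But $v_{\mathfrak p}(\pm q)=f$ is odd, and hence $c(\pi)\neq0$. This completes the proof of Theorem \ref{thm1}.

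\begin{proof}[Proof of Corollary \ref{cor1}]
If $p$ is balanced modulo a divisor $m$ of $q-1$, then $\langle p\rangle$ has even order, and this order divides $f$. This settles the case of odd $f$.

If $q=Q^2$, let $\mu$ be a character of $\F_q^\times$ of order $Q+1$. Let $\pi$ be the non-cuspidal representation with $\chi=\mu^2$. Then $\varepsilon_\pi=1$ and $Q\equiv-1\pmod{m(\pi)}$. Every coset of $\langle p\rangle$ is therefore stable under $t\mapsto-t$, so $p$ is balanced and $c(\pi)=0$.
\end{proof}

\begin{remark}\label{rmk-val}
The same computation refines the congruence of \cite{aj} in another direction. Let $\varepsilon_\pi=1$, and let $s=v_{\mathfrak p}(J(\mu))$, which is given by Lemma \ref{lemma-stick}. Comparing the valuations of the terms in Theorem \ref{thm2}, we get
\[v_{\mathfrak p}(c(\pi))=\begin{cases}2\min\{s,f-s\}&\text{if $\pi$ is not cuspidal and $2s\neq f$,}\\ \min\{s,2f-s\}&\text{if $\pi$ is cuspidal and $s\neq f$.}\end{cases}\]
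For odd $f$ the conditions on $s$ always hold. In that case the valuation of $c(\pi)$ is known at every prime above $p$.
\end{remark}

\section{Examples}\label{examples}

\subsection{}
Let $\pi=\St\otimes\eta$. If $q\equiv3\pmod4$, then $\varepsilon_\pi=-1$. Otherwise $m(\pi)=4$, and $p$ is balanced modulo $4$ exactly when $p\equiv3\pmod4$. So for every $f$, we have $c(\St\otimes\eta)=0$ if and only if $p\equiv3\pmod4$.

\subsection{}
Let $q=7^3$, and let $\chi$ have order $9$. This is the example of \cite[\S6.4]{aj} in which reduction modulo $p$ gives no information. The cosets of $\langle7\rangle$ modulo $9$ are $\{1,4,7\}$ and $\{2,5,8\}$, so $s$ is $1$ or $2$ in Remark \ref{rmk-val}. Hence $v_{\mathfrak p}(c(\pi))=2$ for all $\mathfrak p$. This agrees with the value $c(\pi)=12\cdot7^2/(q^2-1)$ found there.

\subsection{}\label{ex-f2}
Let $q=p^2$. The balanced subgroups of order $2$ are listed in \cite[Theorem 3.2]{pu}; see also \cite{aki,sy}. Combining that list with Theorem \ref{thm1}, a non-cuspidal $\pi$ with $\varepsilon_\pi=1$ and $m=m(\pi)$ has $c(\pi)=0$ in exactly the following cases:
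\begin{enumerate}
\item $p\equiv-1\pmod m$;
\item $4\mid m$ and $p\equiv1+m/2\pmod m$;
\item $m=24$ and $p\equiv17$ or $19\pmod{24}$;
\item $m=60$ and $p\equiv41$ or $49\pmod{60}$.
\end{enumerate}
The zero found in \cite[\S6.3]{aj} has $q=17^2$ and $\chi$ of order $12$, so it falls under (3).

\section{Shintani base change and sporadic zeros}\label{bc}

In this section we prove Theorem \ref{thm3}. Let $m>2$ be prime to $p$, and either odd or divisible by $4$. Put
\[\U=(\Z/m\Z)^\times,\qquad P=\langle p\rangle\subset\U,\qquad Z=\begin{cases}\{-1\}&\text{if $m$ is odd,}\\ \{-1,\,1+m/2\}&\text{if $4\mid m$.}\end{cases}\]
Each element of $Z$ has order $2$ and exchanges the two halves of $\U$. So $p$ is balanced if $P$ meets $Z$.

\subsection{Base change}
Let $\F_Q$ be a subfield of $\F_q$. We recall from \cite{shi76} and \cite[\S8]{aj} that $\Ps(\chi,\chi^{-1})$ arises by base change from ${\rm PGL}_2(\F_Q)$ in two ways. It is the base change of $\Ps(\chi_0,\chi_0^{-1})$ when $\chi$ is the composite of $\chi_0$ with the norm to $\F_Q$. It is the base change of $\pi(\psi_0)$ when $\F_{Q^2}\subset\F_q$ and $\chi$ is the composite of $\psi_0$ with the norm to $\F_{Q^2}$.

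\begin{lemma}\label{lemma-bc}
Let $\pi=\Ps(\chi,\chi^{-1})$ have $\varepsilon_\pi=1$, and let $m=m(\pi)$. Then $\pi$ is the base change of some $\tau$ with $\varepsilon_\tau=-1$ if and only if $P$ meets $Z$.
\end{lemma}

\begin{proof}
Let $\mu$ be a square root of $\chi$ of order $m$. Composition with the norm identifies the characters of a subfield with the characters of $\F_q^\times$ whose order divides that of the multiplicative group of the subfield.

We have $\chi_0(-1)=-1$ exactly when $\chi_0^{(Q-1)/2}$ has order $2$. So $\pi$ comes from a principal series of sign $-1$ over $\F_Q$ if and only if $\mu^{Q-1}=\eta$. This says that $m$ is even and $Q\equiv1+m/2\pmod m$.

The sign of $\pi(\psi_0)$ is $-1$ exactly when $\psi_0$ is trivial on the element of order $2$ of $\F_{Q^2}^\times/\F_Q^\times$, that is, when $\psi_0^{(Q+1)/2}=1$. So $\pi$ comes from a cuspidal representation of sign $-1$ over $\F_Q$ if and only if $\F_{Q^2}\subset\F_q$ and $\mu^{Q+1}=1$. The last condition says that $Q\equiv-1\pmod m$.

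This proves one implication. Conversely, an element of $P\cap Z$ has order $2$, so it is the class of $Q=p^{|P|/2}$. As $|P|$ divides $f$, we have $\F_{Q^2}\subset\F_q$, and one of the two cases above applies.
\end{proof}

By Theorem \ref{thm1}, a principal series $\pi$ of sign $1$ is therefore sporadic if and only if, for $m=m(\pi)$, the prime $p$ is balanced modulo $m$ and $P\cap Z=\emptyset$.

\subsection{The structure of a sporadic modulus}
For an odd prime $\ell\mid m$, write $m=\ell^an$ with $\ell\nmid n$, and put
\[D_\ell=(\Z/\ell^a\Z)^\times\times\langle\ell\bmod n\rangle\subset\U.\]
This is the decomposition group at $\ell$ of the $m$-th cyclotomic field. A character of $\U$ is trivial on $D_\ell$ exactly when $\ell$ does not divide its conductor and the associated primitive character takes the value $1$ at $\ell$. When $4\mid m$, it takes the value $-1$ at $1+m/2$ exactly when the quotient of $m$ by its conductor is odd. In these terms, \cite[Theorem 2.1 and Proposition 2.4]{pu} read as follows.

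\begin{proposition}[Pomerance--Ulmer]\label{prop-pu}
The prime $p$ is balanced modulo $m$ if and only if every character of $\U$ which is $1$ on $P$ and $-1$ on $Z$ is trivial on $D_\ell$ for some odd prime $\ell\mid m$.
\end{proposition}

Here the prime $\ell$ depends on the character, and $m$ may have many prime factors. The key observation is that, by prescribing a character on the $2$-torsion of $\U$, one can rule out all but two of them.

\begin{proposition}\label{prop-structure}
Suppose that $p$ is balanced modulo $m$ and that $P\cap Z=\emptyset$. Then there is an odd prime $\ell\mid m$ such that $u^4\in P$ for all $u\in D_\ell$.
\end{proposition}

\begin{proof}
Let $V=\{u\in\U:u^2=1\}$, viewed as a vector space over $\F_2$. The group $P$ is cyclic of even order, so $V\cap P=\{1,w\}$ with $w\neq1$. Let $W\subset V$ be generated by $w$ and $Z$. The elements of $Z$, of which there are at most two, have non-zero images in $W/\langle w\rangle$. Hence there is a character $\rho_0$ of $W$ which is $1$ at $w$ and $-1$ on $Z$.

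For each odd prime $\ell\mid m$, let $e_\ell\in V\cap D_\ell$ be the element which is $-1$ modulo $\ell^a$ and $1$ modulo $m/\ell^a$. These elements are a basis of a subspace $V_0$ of $V$. We have $\dim(V_0\cap W)\leq2$. Indeed, if $m$ is odd then $\dim W\leq2$. If $4\mid m$, then $\dim W\leq3$, and $1+m/2$ lies in $W$ but not in $V_0$.

It follows that there is a set $R$ of at most two odd primes dividing $m$ such that the $e_\ell$ with $\ell\notin R$ are linearly independent in $V/W$. We may therefore extend $\rho_0$ to $V$ so that $\rho_0(e_\ell)=-1$ for all $\ell\notin R$. Since $\rho_0$ is trivial on $V\cap P$, it extends further to a character of $VP$ which is trivial on $P$.

Let $X$ be the set of extensions of this character to $\U$, so that $|X|=[\U:VP]$. By Proposition \ref{prop-pu}, each $\rho\in X$ is trivial on some $D_\ell$. This $\ell$ lies in $R$, because $\rho(e_\ell)=-1$ for $\ell\notin R$. Thus there is an $\ell\in R$ such that at least half of the members of $X$ are trivial on $D_\ell$. These members all have the same restriction to $VPD_\ell$, so there are at most $[\U:VPD_\ell]$ of them. We conclude that $[VPD_\ell:VP]\leq2$. For $u\in D_\ell$ this gives $u^2\in VP$, and hence $u^4\in P$.
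\end{proof}

\subsection{Proof of Theorem \ref{thm3}(1)}
Let $\pi$ be sporadic and $m=m(\pi)$, and choose $\ell$ as in Proposition \ref{prop-structure}. Write $m=bn$ with $b=\ell^a$ and $\ell\nmid n$. Let $e$ be the order of $p$ modulo $n$.

The kernel of $P\to(\Z/n\Z)^\times$ contains the fourth powers of the cyclic group $(\Z/b\Z)^\times$. Hence $e\varphi(b)\leq4|P|\leq4f$. Since $\varphi(b)\geq2b/3$ and $(\log b)/b\leq(\log3)/3$, we get
\begin{equation}\label{eq-eb}
eb\leq6f,\qquad e\log b\leq2f\log3.
\end{equation}
Proposition \ref{prop-structure} also gives an integer $j$ with
\begin{equation}\label{eq-ell}
\ell^4\equiv p^j\pmod n.
\end{equation}
So $n$ divides $\ell^{4e}-1$. By (\ref{eq-eb}), $m\leq b^{5e}\leq3^{10f}$.

For the second bound, put $A=\big\lceil\sqrt{e\log p/\log b}\,\big\rceil$. By Dirichlet's approximation theorem, applied to $j/e$, there are integers $x$ and $y$ with
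\[1\leq x\leq A,\qquad |y|\leq e/A,\qquad y\equiv jx\pmod e.\]
By (\ref{eq-ell}), $n$ divides $\ell^{4x}-p^y$ if $y\geq0$, and it divides $\ell^{4x}p^{-y}-1$ if $y<0$. These integers are non-zero, because $\ell\neq p$. Hence $n\leq\ell^{4x}p^{|y|}$, and
\[\log m\leq5A\log b+\frac{e\log p}{A}\leq6\sqrt{e\log p\log b}+5\log b.\]
By (\ref{eq-eb}), the first term on the right is at most $6\sqrt{2\log3}\sqrt{\log q}<9\sqrt{\log q}$. The second is at most $5\sqrt b\leq5\sqrt{6f}<12\sqrt{\log q}$, since $f\log3\leq\log q$.

Thus $m\leq M$. The representation $\pi$ is determined by a character $\mu$ of order $m$, so $S(q)\leq\sum_{m\leq M}\varphi(m)\leq M^2$.

\subsection{Proof of Theorem \ref{thm3}(2)}
Let $k\geq3$ be odd, and put
\[n=1+3+\dots+3^{k-1},\qquad m=3n.\]
Then $n$ is odd and prime to $3$, and $3$ has order $k$ modulo $n$. Let $p$ be the least prime with
\[p\equiv-1\pmod3,\qquad p\equiv3\pmod n,\]
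and let $q=p^{2k}$. As $k$ is odd, $P=\{\pm1\}\times\langle3\rangle=D_3$. So $p$ is balanced modulo $m$, by Proposition \ref{prop-pu}. Also $-1\notin P$, because $3$ has odd order modulo $n$. (The case $k=3$, with $m=39$ and $p=29$, appears in \cite[\S5.3]{chu}.)

Since $m$ is odd and divides $q-1$, every character $\chi$ of $\F_q^\times$ of order $m$ gives a sporadic representation. Using $\varphi(m)\geq\sqrt m$ for odd $m$, we obtain
\[S(q)\geq\tfrac12\varphi(m)\geq\tfrac12\,3^{k/2}\geq\exp(k/4).\]
Here $f=2k$. Linnik's theorem \cite[Chapter 18]{ik} gives $\log p=O(\log m)=O(k)$, and so $\log q=O(k^2)$. Both lower bounds follow.

\subsection{Proof of Theorem \ref{thm3}(3)}\label{count}
By Theorem \ref{thm1}, no cuspidal representation is counted. A principal series representation of sign $1$ corresponds to the four characters $\mu^{\pm1}$, $\mu^{\pm1}\eta$. It is therefore enough to show that the number of $\mu$ with $\mu^4\neq1$ that give $c(\pi)=0$ is $2\sqrt q+O(q^{1/4})$.

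By part (1), the sporadic representations contribute $O(q^{1/4})$. By the proof of Lemma \ref{lemma-bc}, the remaining characters are those for which
\[\mu^{Q+1}=1\quad\text{or}\quad\mu^{Q-1}=\eta\]
for some $Q$ with $\F_{Q^2}\subset\F_q$. For a given $Q$, these equations have $Q+1$ and $Q-1$ solutions respectively, with at most two in common. Thus $Q=\sqrt q$ contributes $2\sqrt q+O(1)$. Every other $Q$ is a power of $p$ not exceeding $q^{1/4}$, and together these contribute $O(q^{1/4})$. This completes the proof of Theorem \ref{thm3}.

\section{$L$-values}\label{l-values}

It is suggested in \cite[\S9]{aj} that $c(\pi)$ behaves like a central $L$-value. Theorem \ref{thm2} makes this precise for non-cuspidal $\pi$. Let $q>3$, and let $E$ be the Legendre curve
\[y^2=x(x+1)(x+u^{q-1})\]
over $\F_q(u)$. By \cite[Theorem 3.2.1]{chu}, its Hasse--Weil $L$-function is
\[L(E,s)=\prod_{\mu^2\neq1}\big(1-J(\mu)^2q^{-s}\big),\]
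where $\mu$ runs over characters of $\F_q^\times$. Grouping the factors according to $\chi=\mu^2$, we have $L(E,s)=\prod_\chi L(s,\chi)$, where $\chi\neq1$, $\chi(-1)=1$, and
\[L(s,\chi)=\big(1-J(\mu)^2q^{-s}\big)\big(1-J(\mu\eta)^2q^{-s}\big).\]

\begin{corollary}
If $\pi$ is the non-cuspidal representation attached to such a $\chi$, then
\[c(\pi)=\frac{q}{q^2-1}\,L(1,\chi).\]
\end{corollary}

\begin{proof}
By (\ref{eq-inv}), $J(\mu\eta)^2$ is the complex conjugate of $J(\mu)^2$. Hence
\[qL(1,\chi)=q\,|1-J(\mu)^2/q|^2=2q-2\,{\rm Re}\,\big(J(\mu)^2\big),\]
and Theorem \ref{thm2}(1) applies.
\end{proof}

The rank of $E(\F_q(u))$ equals the order of vanishing of $L(E,s)$ at $s=1$ \cite[Theorem 2.2]{chu}. So this rank is twice the number of $\chi$ as above for which $v_H$ and $v_K$ are orthogonal. By \S\ref{count}, it is $2\sqrt q+O(q^{1/4})$ when $q$ is a square.

\end{document}
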